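\documentclass[11pt,a4paper]{article}
\usepackage[margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,hyperref}

\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\renewcommand{\d}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\g}{\mathsf{g}}
\newcommand{\h}{\mathsf{h}}
\newcommand{\kk}{\mathsf{k}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\cc}{\mathrm{c}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}_{\mathrm{c}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\WF}{\mathrm{WF}}
\newcommand{\supp}{\operatorname{supp}}

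\title{Hadamard States for Maxwell's Theory\\ via a Spectral Splitting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Murro-Schmid that Maxwell's theory has a quasi-free Hadamard state on every globally hyperbolic spacetime. On an ultrastatic spacetime, we cut the spectrum of the Hodge Laplacian at $1$. Above the cut we keep the usual positive-frequency two-point function. Below the cut all kernels are smooth, and we replace the infrared-singular symmetric part by a gauge-invariant sum of two squares. One interpolation of metrics then gives the general case. The proof needs no complete gauge fixing, no Hodge decomposition, no bounded geometry and no pseudodifferential factorisation.
\end{abstract}

\section*{Introduction}

In algebraic quantum field theory, a free field on a curved background is described by an algebra of observables, built from the classical phase space, together with a state on that algebra. The states regarded as physical are the \emph{Hadamard states}, which are singled out by a condition on the wavefront set of their two-point functions \cite{Rad,SV}. The classical way to produce them is to split frequencies on an ultrastatic spacetime and to deform the metric afterwards \cite{FNW}. For Maxwell's theory, the first step meets two obstacles:
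\begin{itemize}
\item[(i)] The pairing of $1$-forms is indefinite. Positivity can only be expected on co-closed test forms, where it depends on a cancellation between temporal and longitudinal modes.
\item[(ii)] If $\eps$ denotes the square root of the spatial Hodge Laplacian, the natural kernels $e^{\pm i(t-s)\eps}/(2\eps)$ are singular at $\eps=0$. Whatever replaces them must respect both gauge invariance and the cancellation in (i).
\end{itemize}
Murro-Schmid overcame both obstacles and obtained the following result \cite[Thm.~1.1]{MS}, which is also the main theorem of the thesis \cite[Sec.~3.3]{Sch}.

\begin{maintheorem}
Let $(\M,\g)$ be a globally hyperbolic spacetime and let $(\cV,\sigma)$ be the phase space of Maxwell's theory, see Eq.~\eqref{eq:phase}. Then there is a quasi-free Hadamard state on $\mathrm{CCR}(\cV,\sigma)$.
\end{maintheorem}

Their proof fixes the gauge completely. To this end, it develops a Hodge decomposition in Sobolev spaces on complete manifolds, solves a Poisson equation, and treats the Cauchy problem for data without compact support. It then factorises the evolution in the pseudodifferential calculus of bounded geometry and transports the state along a chain of paracausal deformations. The purpose of this note is to give a proof that needs none of these steps.

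\subsection*{Content, Main Results and Organisation}

The idea is to treat high and low energies differently. For $\eps>1$ there is no infrared problem, and positivity follows from the inequality $\Vert\delta_\Sigma x\Vert\leq\Vert\eps x\Vert$. For $\eps\leq1$ the Hadamard condition imposes no restriction, because all the kernels involved are smooth. In this range we keep the commutator, which is regular at $\eps=0$, and choose the symmetric part so as to complete a square. The result is the explicit formula \eqref{eq:lambda}, in which the Laplacian is never inverted near $0$.

Section~\ref{sec:max} fixes the definitions and lists the standard results that we quote. Section~\ref{sec:ultra} contains the construction on ultrastatic spacetimes, and Section~\ref{sec:def} the deformation argument. No result of \cite{MS,Sch} is used. Our covariances satisfy the commutation relations exactly on all test forms, whereas those of \cite{MS,Sch} are required to do so only modulo pure gauge terms.

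\subsection*{Bibliographical Remarks}

Frequency splitting for the vector potential on ultrastatic spacetimes goes back to Furlani \cite{Fur} and Fewster-Pfenning \cite{FP}. The latter obtained Hadamard states for compact Cauchy surfaces with trivial first cohomology, and our high-energy part is essentially their two-point function. Finster-Strohmaier \cite{FS} treated the zero modes separately from the rest of the spectrum and allowed non-compact Cauchy surfaces without zero resonances. Their construction is the closest to ours: we treat the whole interval $[0,1]$ separately, and this removes the spectral hypothesis. Asymptotically flat spacetimes were studied by Dappiaggi-Siemssen \cite{DS}.

Spectral low-energy cutoffs, and projections onto a complement of the pure gauge data, were used by G\'erard-Wrochna \cite{GW} within a pseudodifferential construction for Cauchy surfaces that are compact and parallelisable or equal to $\R^n$. Our projection $\Pi$ is the $\mathsf{L}^2$-version of the transverse projection of \cite{MS}, but we apply it only at low energies and use only that it is an orthogonal projection. Pairing the $1$-form covariance with a scalar one is familiar from the BRST formalism \cite{Hol}. The method of \cite{MS} was recently extended to Yang-Mills theory linearised around flat connections in \cite{CMSS}.

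Section~\ref{sec:def} follows the strategy of Fulling-Narcowich-Wald \cite{FNW}, see \cite{FP,FS,GW} for gauge fields and \cite{Mul,MMV,San} for interpolations of globally hyperbolic metrics. We claim no novelty for that part and include its proof for completeness.

\section{Maxwell's Theory and Hadamard States}\label{sec:max}

\subsection{Conventions and Preliminaries}

We call \emph{split spacetime} a connected and oriented Lorentzian manifold
\[
\M=I\times\Sigma\,,\qquad \g=-\beta^2\,\d t\otimes\d t+\h_t\,,
\]
where $I\subset\R$ is an open interval, $\beta>0$, the metrics $\h_t$ are Riemannian, $\partial_t$ is future-directed and every slice $\{t\}\times\Sigma$ is a Cauchy surface. Every globally hyperbolic spacetime is of this form with $I=\R$ \cite{BS}. A \emph{slab} is a subset $I'\times\Sigma$ with $I'\subset I$ an open interval. It is causally convex and is itself a split spacetime.

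Differential forms are complex-valued. We write $(f,f')=\int_\M\overline{f}\wedge\ast f'$ for the Hodge pairing, a star for formal adjoints, $\delta=\d^\ast$ and $\square=\d\delta+\delta\d$. The set $\cN^\pm$ consists of the null covectors $\zeta$ with $\pm\zeta(\partial_t)>0$. For an operator $A$, we denote by $\WF'(A)$ the wavefront set of its Schwartz kernel with the sign of the second covector reversed. Taking the formal adjoint exchanges the two factors of $\WF'(A)$. We quote the following standard facts.

\begin{itemize}
\item[(F1)] \emph{Green operators} \cite{BGP,Bar}. There are unique continuous operators $\G^\pm\colon\Omega^p_\cc(\M)\to\Omega^p(\M)$ with $\square\G^\pm f=\G^\pm\square f=f$ and $\supp\G^\pm f\subset\mathcal J^\pm(\supp f)$. They commute with $\d$ and $\delta$ and restrict to the Green operators of any slab. The causal propagator $\G=\G^+-\G^-$ satisfies $\G^\ast=-\G$. For $[a,b]\subset I$, it extends continuously to smooth forms supported in $[a,b]\times\Sigma$, and $\mathcal J^\pm(K)\cap([a,b]\times\Sigma)$ is compact for compact $K$. A smooth solution of $\square A=0$ that vanishes on a slab is zero.
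\item[(F2)] \emph{Singularities of the causal propagator} \cite{DH,SV}. One has
$\WF'(\G)\subset(\cN^+\times\cN^+)\cup(\cN^-\times\cN^-)$.
\item[(F3)] \emph{Composition} \cite[Thm.~8.2.14]{Hor}. Suppose that both covectors are non-zero at every point of $\WF'(A)$ and of $\WF'(B)$, and that the support of the kernel of $B$ projects properly onto the second factor. Then $\WF'(AB)\subset\WF'(A)\circ\WF'(B)$.
\end{itemize}

\subsection{Phase Space and Hadamard States}

The phase space of Maxwell's theory is
\begin{equation}\label{eq:phase}
\cV=\frac{\{f\in\Omega^1_\cc(\M)\mid\delta f=0\}}{\delta\d\,\Omega^1_\cc(\M)}\,,\qquad \sigma([f],[f'])=i(f,\G f')\,.
\end{equation}
The unital $\ast$-algebra $\mathrm{CCR}(\cV,\sigma)$ has generators $\Phi(v)$, antilinear in $v\in\cV$, subject to $[\Phi(v),\Phi(w)]=0$ and $[\Phi(v),\Phi(w)^\ast]=\sigma(v,w)1$. Any two non-negative Hermitian forms $\Lambda^\pm$ on $\cV$ with $\Lambda^+-\Lambda^-=\sigma$ determine a quasi-free state $\omega$ with
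\[
\omega(\Phi(v)\Phi(w)^\ast)=\Lambda^+(v,w)\,,\qquad\omega(\Phi(w)^\ast\Phi(v))=\Lambda^-(v,w)\,,
\]
see \cite[Chap.~4]{Ger}. We will obtain such forms from the following data.

\begin{definition}[Hadamard System]
A \emph{Hadamard system} on a split spacetime consists of continuous linear operators $\lambda_p^\pm\colon\Omega^p_\cc(\M)\to\Omega^p(\M)$, for $p=0,1$, such that
\begin{itemize}
\item[(H1)] $(\lambda_p^\pm)^\ast=\lambda_p^\pm$ and $\square\lambda_p^\pm=\lambda_p^\pm\square=0$;
\item[(H2)] $\lambda_1^\pm\d=\d\lambda_0^\pm$;
\item[(H3)] $\lambda_p^+-\lambda_p^-=i\G$;
\item[(H4)] $(f,\lambda_1^\pm f)\geq0$ for all $f\in\Omega^1_\cc(\M)$ with $\delta f=0$;
\item[(H5)] $\WF'(\lambda_p^\pm)\subset\cN^\pm\times\cN^\pm$.
\end{itemize}
\end{definition}

Conditions (H1) and (H2) alone imply that, for co-closed $f\in\Omega^1_\cc(\M)$ and any $\eta\in\Omega^1_\cc(\M)$,
\begin{equation}\label{eq:descend}
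(f,\lambda_1^\pm\delta\d\eta)=-(f,\lambda_1^\pm\d\delta\eta)=-(\delta f,\lambda_0^\pm\delta\eta)=0\,.
\end{equation}
Hence $\Lambda^\pm([f],[f'])=(f,\lambda_1^\pm f')$ are well-defined Hermitian forms on $\cV$, and by (H3) and (H4) they determine a quasi-free state.

In \cite{GW} and \cite[Sec.~2.3]{Sch}, a quasi-free state is called \emph{Hadamard} if it arises in this way from operators $\lambda_1^\pm$ that satisfy (H1) and (H3)--(H5) and map $\d\,\Omega^0_\cc(\M)$ into $\d\,\Omega^0(\M)$. The last property follows from (H2). To prove the Main Theorem, it therefore suffices to construct a Hadamard system.

\section{Construction of States on Ultrastatic Spacetimes}\label{sec:ultra}

In this section, $(\Sigma,\kk)$ is any connected, oriented and complete Riemannian manifold, and
\[
\M=\R\times\Sigma\,,\qquad\g=-\d t\otimes\d t+\kk\,.
\]
This is a split spacetime \cite{Kay}.

\subsection{Spectral Calculus}

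Let $(\cH=\bigoplus_p\cH_p,\langle\cdot,\cdot\rangle)$ be the Hilbert space of square-integrable forms on $\Sigma$. By Chernoff's theorem \cite{Che}, the operator $\d_\Sigma+\delta_\Sigma$ and its powers are essentially self-adjoint on smooth compactly supported forms. Let $D$ be its closure and set $\eps=|D|$. Then $\eps^2$ is the closure of the Hodge Laplacian $\Delta$, so functions of $\eps$ preserve the degree. By local elliptic regularity, the Fr\'echet space $\cH^\infty=\bigcap_m\operatorname{dom}(\eps^m)$ embeds continuously into the smooth forms.

For $x\in\cH^\infty$ of pure degree, $\d_\Sigma x$ and $\delta_\Sigma x$ are the two homogeneous components of $Dx$. Consequently, $\d_\Sigma$ and $\delta_\Sigma$ preserve $\cH^\infty$, are adjoint to each other on it, commute with polynomially bounded Borel functions of $\eps$, and satisfy
\begin{equation}\label{eq:ineq}
\Vert\delta_\Sigma x\Vert\leq\Vert Dx\Vert=\Vert\eps x\Vert\,.
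\end{equation}

We regard a test function as a curve in $\mathcal X_0=\cH_0$, and a test $1$-form $f=f_\T\,\d t+f_\Sigma$ as the curve $f(t)=(f_\T(t),f_\Sigma(t))$ in $\mathcal X_1=\cH_0\oplus\cH_1$. Functions of $\eps$ act componentwise. We equip $\mathcal X_0$ with the pairing $[x,y]=\langle x,y\rangle$ and $\mathcal X_1$ with
\[
[x,y]=\langle x_\Sigma,y_\Sigma\rangle-\langle x_\T,y_\T\rangle\,.
\]
In this notation,
\[
(f,f')=\int[f(t),f'(t)]\,\d t\,,\quad\square=\partial_t^2+\Delta\,,\quad \d\varphi=(\partial_t\varphi,\d_\Sigma\varphi)\,,\quad\delta f=\partial_tf_\T+\delta_\Sigma f_\Sigma\,.
\]
By (F1), $\G^\pm f$ is a smooth curve in $\cH^\infty$ that solves $(\partial_t^2+\eps^2)\G^\pm f=f$ and vanishes for $\pm t\ll0$. Duhamel's formula therefore gives
\begin{equation}\label{eq:G}
(\G f)(t)=\int\frac{\sin((t-s)\eps)}{\eps}f(s)\,\d s\,,
\end{equation}
where $\sin(t\eps)/\eps$ equals $t$ on $\ker\eps$.

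\subsection{The Covariances}

Let $Q=1_{[0,1]}(\eps)$ be the low-energy spectral projection. For the high-energy part, we set
\[
(W^\pm f)(t)=\int(1-Q)\frac{e^{\pm i(t-s)\eps}}{2\eps}f(s)\,\d s\,.
\]
This is a continuous operator from $\Omega^p_\cc(\M)$ to $\Omega^p(\M)$ for $p=0,1$. For the low-energy part, we introduce
\[
(Cx)(t)=\cos(t\eps)Qx\,,\qquad(Sx)(t)=\frac{\sin(t\eps)}{\eps}Qx\qquad(x\in\mathcal X_p)\,.
\]
Since $\eps$ is bounded on the range of $Q$, these are smooth curves in $\cH^\infty$. Thus $C$ and $S$ are continuous maps from $\mathcal X_p$ to $\Omega^p(\M)$, and $\square C=\square S=0$. Their adjoints with respect to $[\cdot,\cdot]$ and $(\cdot,\cdot)$ are
\[
C^\ast f=\int\cos(t\eps)Qf(t)\,\d t\,,\qquad S^\ast f=\int\frac{\sin(t\eps)}{\eps}Qf(t)\,\d t\,,
\]
and Eq.~\eqref{eq:G} together with the addition theorem for the sine yields
\begin{equation}\label{eq:QG}
Q\G=SC^\ast-CS^\ast\,.
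\end{equation}
Finally, let $\Pi$ be the orthogonal projection of the Hilbert space $\mathcal X_1$ onto the closed subspace
\[
\{x\in\mathcal X_1\mid x_\T=0\ \text{ and }\ x_\Sigma\perp\d_\Sigma\cH_0^\infty\}\,.
\]
Note that $[x,\Pi y]=\langle\Pi x,\Pi y\rangle=[\Pi x,y]$. We define
\begin{equation}\label{eq:lambda}
\boxed{\ \lambda_0^\pm=W^\pm\pm\tfrac i2Q\G\,,\qquad\lambda_1^\pm=W^\pm\pm\tfrac i2Q\G+\tfrac12\big(C\Pi C^\ast+S\Pi S^\ast\big)\,.\ }
\end{equation}

\begin{lemma}[Positivity]\label{lem:pos}
If $f\in\Omega^1_\cc(\M)$ and $\delta f=0$, then $(f,\lambda_1^\pm f)\geq0$.
\end{lemma}

\begin{proof}
The hypothesis reads $\delta_\Sigma f_\Sigma=-\partial_tf_\T$.

\emph{Step 1: High energies.} We have $(f,W^\pm f)=\frac12[x,x]$, where
\[
x=\int(1-Q)\,\eps^{-1/2}e^{\mp it\eps}f(t)\,\d t\,.
\]
Integrating by parts in $t$ gives $\delta_\Sigma x_\Sigma=\mp i\eps x_\T$. As $\eps^{-1}$ is bounded on the range of $1-Q$, Eq.~\eqref{eq:ineq} yields
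\[
\Vert x_\T\Vert=\Vert\delta_\Sigma\eps^{-1}x_\Sigma\Vert\leq\Vert x_\Sigma\Vert\,.
\]
Hence $[x,x]\geq0$.

\emph{Step 2: Low energies.} Put $u=C^\ast f$ and $v=S^\ast f$. Their components lie in $\cH^\infty$, and the same integration by parts gives
\[
\delta_\Sigma u_\Sigma=-\Delta v_\T\,,\qquad\delta_\Sigma v_\Sigma=u_\T\,.
\]
By the first identity, $u_\Sigma+\d_\Sigma v_\T$ is co-closed and thus orthogonal to $\d_\Sigma\cH_0^\infty$. Therefore $\Pi u=(0,u_\Sigma+\d_\Sigma v_\T)$. By the second identity, $\langle v_\T,u_\T\rangle=\langle\d_\Sigma v_\T,v_\Sigma\rangle$, so that
\[
\operatorname{Im}[v,u]=\operatorname{Im}\langle v_\Sigma,u_\Sigma+\d_\Sigma v_\T\rangle=\operatorname{Im}\langle\Pi v,\Pi u\rangle\,.
\]
Eq.~\eqref{eq:QG} gives $(f,Q\G f)=[v,u]-[u,v]=2i\operatorname{Im}[v,u]$. We conclude that
\[
(f,(\lambda_1^\pm-W^\pm)f)=\mp\operatorname{Im}\langle\Pi v,\Pi u\rangle+\tfrac12\Vert\Pi u\Vert^2+\tfrac12\Vert\Pi v\Vert^2=\tfrac12\Vert\Pi(v\pm iu)\Vert^2\geq0\,.\qedhere
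\]
\end{proof}

\begin{lemma}[Hadamard Property]\label{lem:wf}
For $p=0,1$, one has $\WF'(\lambda_p^\pm)\subset\cN^\pm\times\cN^\pm$.
\end{lemma}

\begin{proof}
\emph{Step 1: Low energies.} The maps $C,S\colon\mathcal X_p\to\Omega^p(\M)$ are continuous, so $C^\ast$ and $S^\ast$ extend by duality to continuous maps from compactly supported distributions to $\mathcal X_p$. By Eqs.~\eqref{eq:QG} and \eqref{eq:lambda}, $\lambda_p^\pm-W^\pm$ thus maps compactly supported distributions continuously to smooth forms. It therefore has a smooth kernel \cite[Thm.~5.2.6]{Hor}.

\emph{Step 2: High energies.} Write the two covectors of a point of $\WF'(W^\pm)$ as $(\tau,\xi)$ and $(\tau',\xi')$, where $\tau,\tau'$ are the time components. The kernel of $W^\pm$ is annihilated by $\square$ in each variable and by $\partial_t+\partial_s$. The wavefront set of a solution lies in the characteristic set \cite[Thm.~8.3.1]{Hor}, so
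\[
\tau^2=|\xi|_\kk^2\,,\qquad\tau'^2=|\xi'|_\kk^2\,,\qquad\tau=\tau'\,.
\]
The covectors do not both vanish, hence $\tau\neq0$, and they lie either both in $\cN^+$ or both in $\cN^-$. It remains to exclude $\pm\tau<0$.

Take real cutoffs $\alpha,\alpha'\in C_\cc^\infty(\R)$ and smooth $a,a'\in\mathcal X_p$, each compactly supported in a coordinate chart of $\Sigma$. In these charts, put $a_\xi(y)=e^{i\xi\cdot y}a(y)$ and $a'_{\xi'}(y)=e^{i\xi'\cdot y}a'(y)$. The localised Fourier transforms of the components of the kernel are the expressions on the left-hand side of the estimate
\[
\big|\big(\alpha e^{i\tau t}a_\xi,\,W^\pm(\alpha'e^{i\tau's}a'_{\xi'})\big)\big|\leq\tfrac12\Vert a\Vert\,\Vert a'\Vert\,\Vert\alpha'\Vert_{\mathsf L^1}\,\sup_{r>1}|\hat\alpha(\tau\mp r)|\,,
\]
which follows by carrying out the time integrals and applying the spectral theorem. If $\pm\tau<0$, then $|\tau\mp r|\geq|\tau|$ for all $r>1$. The right-hand side is then $O(|\tau|^{-N})$ for every $N$, uniformly in $(\xi,\tau',\xi')$. On a small conic neighbourhood of a point with $\pm\tau<0$, the quantity $|\tau|$ is comparable to $|(\tau,\xi,\tau',\xi')|$. No such point therefore belongs to $\WF'(W^\pm)$.
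\end{proof}

\begin{proposition}[Ultrastatic Spacetimes]\label{prop:ultra}
The operators \eqref{eq:lambda} form a Hadamard system.
\end{proposition}

\begin{proof}
Each of $W^\pm$, $iQ\G$, $C\Pi C^\ast$ and $S\Pi S^\ast$ is continuous, formally self-adjoint and takes values in $\ker\square$. This gives (H1).

The operators $W^\pm$ and $Q\G$ are convolutions in time with functions of $\eps$. They commute with $\partial_t$ and $\d_\Sigma$, and hence with $\d$. Moreover, $(C^\ast\d\varphi)_\Sigma=\d_\Sigma C^\ast\varphi$ and $(S^\ast\d\varphi)_\Sigma=\d_\Sigma S^\ast\varphi$, so $\Pi C^\ast\d=\Pi S^\ast\d=0$. This gives (H2).

Eq.~\eqref{eq:G} shows that $W^+-W^-=i(1-Q)\G$, which gives (H3). Conditions (H4) and (H5) are Lemmas~\ref{lem:pos} and \ref{lem:wf}.
\end{proof}

\section{A Deformation Argument}\label{sec:def}

A Hadamard system clearly restricts to a Hadamard system on every slab. We now show that it also extends from a slab.

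\begin{proposition}[Extension from a Slab]\label{prop:ext}
If a slab $\U=I'\times\Sigma$ of a split spacetime $(\M,\g)$ has a Hadamard system, then so does $(\M,\g)$.
\end{proposition}

\begin{proof}
Fix $a<b$ in $I'$ and a real smooth function $\chi(t)$ with $\chi=0$ for $t\leq a$ and $\chi=1$ for $t\geq b$. For $f\in\Omega^p_\cc(\M)$, set
\[
Rf=[\square,\chi]\G f=\square(\chi\G f)\,,\qquad\eta_f=\G^+f-\chi\G f=(1-\chi)\G^+f+\chi\G^-f\,.
\]
By (F1), the maps $R\colon\Omega^p_\cc(\M)\to\Omega^p_\cc(\U)$ and $R^\ast=\G[\square,\chi]\colon\Omega^p(\U)\to\Omega^p(\M)$ are continuous, $\eta_f$ has compact support, and
\begin{equation}\label{eq:slice}
f=Rf+\square\eta_f\,.
\end{equation}
If $f$ is supported in $\U$, then so is $\eta_f$. Given a Hadamard system $\mu_p^\pm$ on $\U$, we define
\[
\lambda_p^\pm=R^\ast\mu_p^\pm R\,.
\]
These operators are formally self-adjoint and $R\square=0$, so (H1) holds. By Eq.~\eqref{eq:slice} and (H1) for $\mu_p^\pm$, we have $(f,\lambda_p^\pm f')=(f,\mu_p^\pm f')$ for all $f,f'\in\Omega^p_\cc(\U)$.

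\emph{Conditions (H2) and (H3).} Let $B$ be one of the operators $\lambda_1^\pm\d-\d\lambda_0^\pm$ and $\lambda_p^+-\lambda_p^--i\G$. Then $\square B=B\square=0$, and $Bf$ vanishes on $\U$ if $f$ is supported in $\U$. For arbitrary $f$, Eq.~\eqref{eq:slice} shows that $Bf=BRf$ is a solution that vanishes on $\U$. Hence $B=0$ by (F1).

\emph{Condition (H4).} Let $\delta f=0$. Then $\delta\G^\pm f=0$, so $\delta\d\G^\pm f=f$ and $\delta\d\G f=0$. Consequently,
\[
\tilde f=f-\delta\d\eta_f=\delta\d(\chi\G f)
\]
is co-closed and has compact support in $[a,b]\times\Sigma$. Since (H1) and (H2) are already established, Eq.~\eqref{eq:descend} applies and gives $(f,\lambda_1^\pm f)=(\tilde f,\lambda_1^\pm\tilde f)=(\tilde f,\mu_1^\pm\tilde f)\geq0$.

\emph{Condition (H5).} Since $[\square,\chi]$ is a differential operator, $\WF'(R)\subset\WF'(\G)$. By (F1), the support of the kernel of $R$ projects properly onto the second factor. Hence (F2) and (F3) give $\WF'(\mu_p^\pm R)\subset\cN^\pm\times\cN^\pm$. The same inclusion holds for the adjoint $R^\ast\mu_p^\pm$. A second application of (F3) gives it for $R^\ast\mu_p^\pm R$.
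\end{proof}

\begin{theorem}[Existence of Hadamard States]\label{thm:main}
Every globally hyperbolic spacetime has a Hadamard system. In particular, the Main Theorem holds.
\end{theorem}

\begin{proof}
Write $\M=\R\times\Sigma$ and $\g=-\beta^2\d t\otimes\d t+\h_t$ as a split spacetime.

\emph{Step 1: An interpolating metric.} There is a Riemannian metric $\kk_0$ on $\Sigma$ with $\h_t\leq\beta^2\kk_0$ for all $|t|\leq2$. Indeed, such metrics exist locally by compactness of $[-2,2]$, and a partition of unity glues them. Choose a proper smooth function $\rho\colon\Sigma\to\R$ and put $\kk=\kk_0+\d\rho\otimes\d\rho$. Then $\rho$ is $1$-Lipschitz for $\kk$, so closed bounded sets are compact and $\kk$ is complete.

Let $\theta(t)\in[0,1]$ be smooth with $\theta=0$ for $t\leq-1$ and $\theta=1$ for $t\geq1$. Define
\[
\g_0=-\d t\otimes\d t+\kk\quad\text{on }\M\,,\qquad\g_1=\theta\g+(1-\theta)\g_0\quad\text{on }\M_1=(-2,2)\times\Sigma\,.
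\]
The metric $\g_1$ is Lorentzian, with squared lapse $\theta\beta^2+1-\theta$ and spatial part $\theta\h_t+(1-\theta)\kk$. A $\g_1$-timelike vector is timelike for $\g$ or for $\g_0$. In the second case it is also timelike for $\g$, because $\h_t\leq\beta^2\kk$ on $\M_1$. An inextendible $\g_1$-timelike curve in $\M_1$ is thus an inextendible timelike curve in the slab $(\M_1,\g)$, and meets each slice exactly once. Hence $(\M_1,\g_1)$ is a split spacetime.

\emph{Step 2: Transport.} By Proposition~\ref{prop:ultra}, $(\M,\g_0)$ has a Hadamard system. Restrict it to $(-2,-1)\times\Sigma$, where $\g_0=\g_1$, and extend it to $(\M_1,\g_1)$ by Proposition~\ref{prop:ext}. Restrict the result to $(1,2)\times\Sigma$, where $\g_1=\g$, and extend it to $(\M,\g)$ by the same proposition.
\end{proof}

\section*{Summary and Outlook}

The only difficulty specific to Maxwell's theory is resolved by Eq.~\eqref{eq:lambda} and the two integrations by parts in Lemma~\ref{lem:pos}. We close with two remarks on the scope of the argument.

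First, the operators $\eps$, $\Pi$ and $R$ commute with complex conjugation, so conjugation exchanges $\lambda_1^+$ and $\lambda_1^-$. The construction therefore also gives a Hadamard state for the real Maxwell field.

Secondly, the proof applies unchanged to forms with values in a vector bundle with a positive-definite Hermitian metric and a flat metric connection. Parallel transport along $\partial_t$ identifies such a bundle, together with its connection, with a pull-back from $\Sigma$. The twisted differential squares to zero, Chernoff's theorem covers the twisted operator $\d_\Sigma+\delta_\Sigma$, and the deformation leaves the connection untouched. Taking the complexified adjoint bundle recovers the existence theorem of \cite{CMSS}. For non-flat Yang-Mills backgrounds and for linearised gravity, the reduction to a time-independent problem is not available in general, and we make no claim about these theories.

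\end{document}
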